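\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FG}{\mathcal{FG}}
\newcommand{\LRF}{\mathcal{LRF}}
\newcommand{\LFG}{\mathcal{LFG}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

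\title[Feynman graphs, lattices, and Ringel-Hall algebras]{Feynman graphs of arbitrary field theories, lattices, and Ringel-Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every perturbative quantum field theory we construct a finitary symmetric monoidal proto-exact category of Feynman graphs whose Ringel-Hall algebra is dual to the Connes-Kreimer Hopf algebra. Arbitrary fields, valences, external structures and overlapping divergences are allowed. Kremnizer and Szczesny proposed such a category for $\phi^3$ theory; we show that overlapping divergences rule out any category with the properties they list. We also characterize the Ringel-Hall algebras of categories with those properties, and of proto-exact categories with kernels, in terms of finite lattices.
\end{abstract}

\maketitle

\section{Introduction}

The subtraction of divergences in a perturbative quantum field theory is governed by a Hopf algebra, discovered by Kreimer and Connes \cite{K,CK1,CK2}. If $\D$ is the set of superficially divergent one-particle irreducible (1PI) graphs of the theory, each with an external structure, then $\Hc_\D$ is the polynomial algebra on $\D$ with the coproduct
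\begin{equation}\label{CKcoproduct}
\Delta(\Gamma)=\sum_{\gamma}\gamma\otimes\Gamma/\gamma ,
\end{equation}
where $\gamma$ runs over the subgraphs with divergent components. Its dual is the enveloping algebra of the Connes-Kreimer Lie algebra $\n_\D$. There is a parallel Hopf algebra on rooted forests.

The product in the Ringel-Hall algebra of a category is dual to a sum of the same shape, taken over subobjects. Kremnizer and Szczesny \cite{KS} made this the basis of a categorification. They defined categories $\LRF$ of rooted forests and $\LFG$ of graphs of $\phi^3$ theory, in which a morphism is an isomorphism from a quotient of the source to a subobject of the target. Their main theorem identifies the Ringel-Hall algebras with the duals of the Connes-Kreimer Hopf algebras, and they state that other field theories can be treated in the same way.

For forests this works, and Szczesny \cite{Sz1} extended it to the incidence Hopf algebras \cite{Sch} of lattices of order ideals. For graphs it does not. Composition in $\LFG$, as defined in \cite{KS} and again in \cite{Sz2}, assumes that two divergent subgraphs intersect in a divergent subgraph, and this fails at two loops. Proposition \ref{noPuppe} shows that no other category with morphisms of this kind can take its place. In general the divergent subgraphs do not even form a lattice. Borinsky \cite{B} proved that, without external structures, they do so in a class of theories containing the Standard Model, but not in $\phi^6$ theory.

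The natural setting for non-additive Ringel-Hall algebras is now that of the proto-exact categories of Dyckerhoff and Kapranov \cite{DK}. Matroids with strong maps form such a category \cite{EJS}. So do finite lattices with join-preserving maps \cite{JST}, whose homological algebra was studied earlier by Grandis \cite{G}. Many algebras of graphs and trees have also been obtained from posets \cite{FG}, Feynman categories \cite{KW}, and $2$-Segal or decomposition spaces \cite{GKT,T}. These last constructions do not make the subgraphs the subobjects of a proto-exact category, and we will see that this further step is not a formality.

In this paper we prove the following.
\begin{enumerate}
\item For \emph{every} theory $\D$ there is a finitary symmetric monoidal proto-exact category $\FG_\D$ with Ringel-Hall Hopf algebra $\U(\n_\D)$. Its objects, isomorphisms, subobjects and quotients are Feynman graphs, graph isomorphisms, divergent subgraphs and contractions (Theorem \ref{main}).
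\item A coalgebra with a basis comes from a finitary proto-exact category with kernels if and only if it is the incidence coalgebra of a family of finite lattices with typed intervals. It comes from a category with morphisms as in \cite{KS} if and only if the family can be chosen to satisfy the second isomorphism theorem (Theorem \ref{classification}).
\item These results cannot be strengthened in the obvious ways. Massless $\phi^3$ theory has a category with kernels, but none with morphisms as in \cite{KS}. Massive $\phi^3$ theory has none with kernels. Some incidence coalgebras of posets come from no finitary proto-exact category at all (section \ref{obstructions}).
\end{enumerate}

Our morphisms are join-preserving maps, and their exact structure is that of \cite{G,JST}. The main new ingredient is a lattice $L(\Gamma)$, larger than the poset of divergent subgraphs, which is compatible with restriction and contraction. It has extra elements which are killed whenever a contraction alters a vertex. This lets us keep non-isomorphic graphs apart without losing the monoidal structure.

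Section \ref{Hall} recalls proto-exact categories. Section \ref{typed} attaches a category to a family of lattices, and section \ref{kernels} proves the characterizations in (2). Section \ref{graphs} fixes our conventions for Feynman graphs, section \ref{lattice} constructs $L(\Gamma)$, and section \ref{category} constructs $\FG_\D$. The last two sections contain the counterexamples and some open questions.

\section{Ringel-Hall algebras associated to proto-exact categories}\label{Hall}

A \emph{proto-exact category} \cite[\S 2.4]{DK} is a category $\C$ with a zero object and two classes of morphisms, the \emph{admissible monomorphisms} $\rightarrowtail$ and \emph{admissible epimorphisms} $\twoheadrightarrow$, subject to the following axioms.
\begin{enumerate}
\item Both classes contain the isomorphisms and are closed under composition. The maps $0\rightarrowtail X$ and $X\twoheadrightarrow 0$ are admissible.
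\item A commutative square
\[
\begin{CD} A @>>> B\\ @VVV @VVV\\ C @>>> D\end{CD}
\]
with admissible monomorphisms as rows and admissible epimorphisms as columns is cartesian if and only if it is cocartesian.
\item Every diagram $C\rightarrowtail D\twoheadleftarrow B$, and every diagram $C\twoheadleftarrow A\rightarrowtail B$, can be completed to such a bicartesian square.
\end{enumerate}
By uniqueness of pullbacks and pushouts, (2) follows from (1) and (3).

By a \emph{subobject} we always mean an admissible one. The subobjects of $X$ form a poset $\Sub(X)$, in which $K\subset U$ if $K\rightarrowtail X$ factors through an admissible monomorphism $K\rightarrowtail U$. We use two standard consequences of the axioms.
\begin{itemize}
\item[(E1)] In the \emph{short exact sequence} $K\rightarrowtail X\twoheadrightarrow X/K$, the first map is the kernel of the second and the second is the cokernel of the first.
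\item[(E2)] The map $U\mapsto U/K$ identifies the subobjects of $X$ containing $K$ with $\Sub(X/K)$. Here $U$ is the pullback of $U/K$, and $(X/K)/(U/K)\cong X/U$.
\end{itemize}

We call an essentially small $\C$ \emph{finitary} if the sets $\Hom(M,N)$ and $\Sub(M)$ are finite, and there are finitely many extensions of $N$ by $M$ up to isomorphism. The \emph{Ringel-Hall algebra} $\HH_\C$ is then the space of finitely supported $\Q$-valued functions on isomorphism classes, with the product
\[
(f\times g)(X)=\sum_{K\subset X}f(K)\,g(X/K).
\]
It is associative by (E2). We write $\delta_X$ for the characteristic function of the class of $X$.

A \emph{direct sum} on $\C$ is a symmetric monoidal structure $\oplus$ with unit $0$, such that sums of short exact sequences are short exact and $\Sub(X)\times\Sub(Y)\to\Sub(X\oplus Y)$ is an isomorphism of posets. It makes $\HH_\C$ a cocommutative bialgebra, with $\Delta(f)(X,Y)=f(X\oplus Y)$.

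\begin{definition}
A finitary proto-exact category $\C$ \emph{realizes} a coalgebra $\Hc$ with basis $\MM$ if its isomorphism classes can be identified with $\MM$ so that
\[
\Delta(X)=\sum_{K\subset X}K\otimes X/K .
\]
If $\Hc$ is a bialgebra, $\C$ realizes it \emph{as a bialgebra} if, in addition, $\C$ has a direct sum which induces the product of $\Hc$.
\end{definition}

In this situation $\HH_\C$ is the span of the dual basis in $\Hc^*$, and we call it the dual of $\Hc$.

\begin{definition}
$\C$ \emph{has kernels} if every morphism has a kernel and a cokernel, and these are admissible. It is \emph{Puppe-exact} if every morphism is an admissible epimorphism followed by an admissible monomorphism.
\end{definition}

By (E1), a Puppe-exact category has kernels. The morphisms of \cite{KS,Sz1} have the Puppe-exact form by definition.

\section{Typed lattices and the category $\C(\LL)$}\label{typed}

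Fix a set $\MM$, whose elements we call \emph{types}.

\begin{definition}
A \emph{typed lattice} is a finite lattice $(L,\le)$ with a second partial order $\preceq$ and a type $\tau(x,y)\in\MM$ for each pair $x\preceq y$. We require that $\zero\preceq\one$ and that $x\preceq y$ imply $x\le y$. An element $z$ is \emph{admissible} if $\zero\preceq z\preceq\one$. Isomorphisms are required to respect $\le$, $\preceq$ and $\tau$ in both directions.
\end{definition}

Intervals are always taken with respect to $\le$. If $x\preceq y$, then $[x,y]$ is again a typed lattice.

\begin{definition}
A \emph{family} $\LL$ consists of a typed lattice $L_m$ for each $m\in\MM$, such that:
\begin{itemize}
\item[(F1)] in $L_m$ we have $\tau(\zero,\one)=m$, and $[x,y]\cong L_{\tau(x,y)}$ for all $x\preceq y$;
\item[(F2)] $L_m$ is a single point for exactly one $m$;
\item[(F3)] given $m'$ and $m''$, only finitely many $L_m$ have an admissible $z$ with $\tau(\zero,z)=m'$ and $\tau(z,\one)=m''$.
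\end{itemize}
The family is \emph{plain} if $\preceq$ always equals $\le$. It is \emph{multiplicative} if $\MM$ is a commutative monoid and $L_{mm'}\cong L_m\times L_{m'}$, where both orders on the product are componentwise and types are multiplied.
\end{definition}

The \emph{incidence coalgebra} $\Hc_\LL$ has basis $\MM$ and coproduct
\[
\Delta(m)=\sum_{z\in L_m\text{ admissible}}\tau(\zero,z)\otimes\tau(z,\one).
\]
It is a bialgebra if $\LL$ is multiplicative. For plain families this is the construction of \cite{Sch}.

\begin{definition}
A \emph{typed map} $f:L\to L'$ is a map preserving $\zero$ and joins, with the following property. Whenever $x\preceq y$ and $f$ is injective on $[x,y]$, we have $f(x)\preceq f(y)$, and $f:[x,y]\to[f(x),f(y)]$ is an isomorphism of typed lattices.
\end{definition}

Typed maps are closed under composition. Indeed, if $gf$ is injective on $[x,y]$, then so is $f$. Hence $f$ maps $[x,y]$ isomorphically onto $[f(x),f(y)]$, and $g$ is injective there. Let $\C(\LL)$ be the category whose objects are the typed lattices isomorphic to some $L_m$ and whose morphisms are the typed maps.

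For admissible $u,k\in L$ we have the maps
\[
i_u:[\zero,u]\to L,\quad z\mapsto z,\qquad\qquad q_k:L\to[k,\one],\quad z\mapsto z\vee k .
\]
The first is always typed. We call $\LL$ \emph{rigid} if the second is always typed. In that case we declare the admissible monomorphisms to be the $i_u$ preceded by an isomorphism, and the admissible epimorphisms to be the $q_k$ followed by an isomorphism.

\begin{theorem}\label{general}
If $\LL$ is rigid, then $\C(\LL)$ is a finitary proto-exact category realizing $\Hc_\LL$. If $\LL$ is also multiplicative, it realizes $\Hc_\LL$ as a bialgebra.
\end{theorem}

\begin{proof}
The one-point lattice is a zero object by (F2). A bijective typed map is injective on $[\zero,\one]$, so it is an isomorphism of typed lattices. By (F1), the isomorphism classes are therefore indexed by $\MM$. An admissible element of $[\zero,u]$ or of $[k,\one]$ is admissible in $L$, since $\preceq$ is transitive. This gives axiom (1).

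We have two factorization properties.
\begin{itemize}
\item[(U1)] A morphism $f:X\to L$ with $f(\one)\le u$ factors uniquely through $i_u$.
\item[(U2)] A morphism $f:L\to Y$ with $f(k)=\zero$ factors uniquely through $q_k$.
\end{itemize}
The first is clear. For the second, $f(z)=f(z\vee k)$, the restriction of $f$ to $[k,\one]$ is typed, and $q_k$ is surjective.

Up to isomorphism, each of the diagrams in axiom (3) is part of a commutative square
\[
\begin{CD} [\zero,u] @>{i_u}>> L\\ @V{q_k}VV @VV{q_k}V\\ [k,u] @>{i_u}>> [k,\one]\end{CD}
\qquad\quad\text{with }\zero\preceq k\preceq u\preceq\one .
\]
Suppose that $f:X\to L$ and $g:X\to[k,u]$ satisfy $q_kf=i_ug$. Then $f(\one)\le u$, so $f=i_uf'$ for a unique $f'$, and $q_kf'=g$ by the uniqueness in (U1). Thus the square is cartesian. Suppose next that $f:L\to Y$ and $g:[k,u]\to Y$ satisfy $fi_u=gq_k$. Then $f(k)=\zero$, so $f=f'q_k$ for a unique $f'$, and $f'i_u=g$ by the uniqueness in (U2). Thus the square is cocartesian.

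The subobjects of $L$ are its admissible elements $z$, ordered by $\preceq$. The subobject $z$ has type $\tau(\zero,z)$ and its quotient has type $\tau(z,\one)$. The sets $\Hom$ and $\Sub$ are finite, and (F3) bounds the extensions. So $\C(\LL)$ is finitary and realizes $\Hc_\LL$.

Finally, $f\times g$ is injective on a product of two intervals exactly when $f$ and $g$ are injective on the factors. A product of typed maps is therefore typed. If $\LL$ is multiplicative, the cartesian product of lattices is thus a symmetric monoidal structure. It is a direct sum because the admissible elements of a product are the pairs of admissible elements.
\end{proof}

\begin{remark}\label{variants}
The proof of axiom (3) used only (U1) and (U2). It applies unchanged to any subcategory which contains the admissible morphisms and in which these two properties hold.
\end{remark}

\begin{proposition}\label{withkernels}
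Let $\LL$ be rigid. Suppose that in each $L_m$ the admissible elements are closed under joins, and that $\le$ and $\preceq$ agree on them. Then the typed maps which preserve admissible elements form a category with kernels, for which the conclusions of Theorem \ref{general} hold.
\end{proposition}

\begin{proof}
By the hypotheses, this subcategory contains the maps $i_u$ and $q_k$ and satisfies (U1) and (U2). It is closed under products. Given $f$, let $k$ be the join of the admissible elements sent to $\zero$. Then $fi_k=0$. If $fg=0$, then $g(\one)$ is one of these elements, so $g$ factors uniquely through $i_k$. Hence $i_k$ is a kernel of $f$. By (U2), $q_{f(\one)}$ is a cokernel.
\end{proof}

\section{The Ringel-Hall algebras of categories with kernels}\label{kernels}

We say that a plain family satisfies the \emph{second isomorphism theorem} if, for all $a,k$ in each $L_m$, the map
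\begin{equation}\label{second}
[a\wedge k,a]\longrightarrow[k,a\vee k],\qquad z\mapsto z\vee k,
\end{equation}
is an isomorphism of typed lattices. Without types this says that the lattices are modular, a well-known property of subobjects in a Puppe-exact category (see \cite{G}).

\begin{theorem}\label{classification}
Let $\Hc$ be a coalgebra with a basis.
\begin{itemize}
\item[(a)] $\Hc$ is realized by a category with kernels if and only if it is the incidence coalgebra of a plain family.
\item[(b)] $\Hc$ is realized by a Puppe-exact category if and only if it is the incidence coalgebra of a plain family satisfying the second isomorphism theorem. The same holds for bialgebras and multiplicative families.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that $\C$ has kernels. For $A,K\in\Sub(X)$, let $N$ be the kernel of $A\to X/K$. By (E1), a morphism to $X$ factors through $N$ if and only if it factors through both $A$ and $K$. In particular, if $K\to X$ factors through $A$, then $K=N\subset A$. So $\subset$ is the order given by factorization, and $N$ is the meet of $A$ and $K$. Being finite with a greatest element, $\Sub(X)$ is a lattice. Let $\tau(K,U)$ be the class of $U/K$. By (E2) we obtain a plain family, and $\C$ realizes its incidence coalgebra.

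Conversely, let $\LL$ be plain. We make it rigid by adding elements. For $L=L_m$, let $L^+$ be obtained by adjoining an element $z^+$ for every $z\ne\one$, with $z<z^+$, and with $z^+<w$ whenever $z<w$ in $L$. If $z$ and $w$ are incomparable, then $z\vee w$ is the join of either of $z,z^+$ with either of $w,w^+$. All other pairs are comparable, so $L^+$ is a lattice. Let $\preceq$ be the order of $L$, with each new element related only to itself, and keep the types of $L$. The interval of $L^+$ between $x\preceq y$ in $L$ is $[x,y]^+$. Hence the $L_m^+$ form a family with the same incidence coalgebra.

Let $x<y$ and $k$ be elements of $L$. If $k\not\le x$, then $x^+\vee k=x\vee k$, so $q_k$ is not injective on $[x,y]^+$. If $k\le x$, then $q_k$ is the identity on $[x,y]^+$. The new family is therefore rigid, and Proposition \ref{withkernels} applies to it.

(b) Suppose that $\C$ is Puppe-exact, and take the family constructed in (a). It is multiplicative if $\C$ has a direct sum. For $Z,K\in\Sub(X)$, (E2) shows that $(Z\vee K)/K$ is the smallest subobject through which $Z\to X/K$ factors. By (E1), precomposing a map with an epimorphism does not change the subobjects through which it factors. The factorization of $A\to X/K$ therefore gives an isomorphism $A/(A\wedge K)\cong(A\vee K)/K$, which carries $Z/(A\wedge K)$ to $(Z\vee K)/K$. This proves \eqref{second}.

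Conversely, assume \eqref{second}. Suppose that $q_k$ is injective on $[x,y]$, and put $k'=x\vee k$. The elements $x$ and $y\wedge k'$ of $[x,y]$ have the same image, so they are equal. On $[x,y]$, the map $q_k$ is thus the isomorphism \eqref{second} for the pair $y,k'$. So the family is rigid.

Consider the morphisms of $\C(\LL)$ of the form $i_u\theta q_k$ with $\theta$ an isomorphism. By \eqref{second}, each $q_ki_a$ has this form, so they are closed under composition. They satisfy (U1) and (U2), and they are closed under products if $\LL$ is multiplicative. By Remark \ref{variants} they form the required Puppe-exact category.
\end{proof}

\begin{example}
Take a class of finite posets closed under disjoint unions and convex subposets. Give the lattice of order ideals of each poset the types $\tau(I,J)=[J\setminus I]$. The second isomorphism theorem is the identity $A\setminus(A\cap K)=(A\cup K)\setminus K$. Part (b) thus recovers the realization of these Hopf algebras in \cite{Sz1}. For rooted forests, it recovers the realization of the Connes-Kreimer Hopf algebra in \cite{KS}.
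\end{example}

\section{Feynman graphs}\label{graphs}

A \emph{graph} is a finite set of half-edges, partitioned into vertices, in which some half-edges are paired to form edges. The \emph{components} of a set $S$ of edges are the connected components of the subgraph which has all the vertices and only the edges in $S$. A component without edges is \emph{trivial}. The \emph{legs} of a connected subgraph $c$ are the half-edges at its vertices which do not belong to an edge of $c$. We call $c$ \emph{1PI} if it has at least one edge and no bridge.

To describe the interactions we fix, for each finite set $A$, a set $\V(A)$ of \emph{structures} on $A$, functorially in bijections. A structure may record fields, derivatives, indices or a cyclic order. We also fix an isomorphism-invariant class of structures on two-element sets, called \emph{erasable}. It may be empty. It accounts for the convention under which a contracted propagator correction leaves no vertex behind.

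\begin{definition}
A \emph{Feynman graph} $\Gamma$ is a graph whose connected components are 1PI and have at least one leg, together with a non-erasable structure $\lambda_v$ on each vertex $v$ and an \emph{external structure} $\lambda_C$ on the legs of each connected component $C$. We refer to these $C$ as the \emph{whole components}.
\end{definition}

\begin{lemma}\label{twolegs}
Let $d$ be a connected subgraph of a Feynman graph, possibly a single vertex, which has at most two legs and is not a whole component. Then $d$ has exactly two legs, and they lie on two distinct edges leading to vertices outside $d$.
\end{lemma}

\begin{proof}
Let $C$ be the whole component containing $d$. If $d$ contained all vertices of $C$, it would have two legs from a missing edge and a third from $C$. So it does not. Since $C$ has no bridge, at least two edges leave the vertex set of $d$.
\end{proof}

\begin{definition}
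A \emph{specified subgraph} $\gamma$ of $\Gamma$ is a set of edges whose nontrivial components are 1PI, with a structure on the legs of each of them. On a whole component $C$ this structure must be $\lambda_C$. Discarding the trivial components makes $\gamma$ a Feynman graph.

The \emph{quotient} $\Gamma/\gamma$ is formed in three steps. Delete the whole components contained in $\gamma$. Replace each other nontrivial component $c$ of $\gamma$ by a vertex consisting of the legs of $c$, with the given structure. Finally erase each vertex with an erasable structure, joining its two edges into one.
\end{definition}

The terminology follows \cite{MB}. The last step makes sense by Lemma \ref{twolegs}, and because a cycle of two-valent vertices would be a whole component without legs. The half-edges of $\gamma$ and of $\Gamma/\gamma$ are subsets of those of $\Gamma$.

Let $\D$ be a class of connected Feynman graphs, closed under isomorphism. We call a Feynman graph, or a specified subgraph, \emph{divergent} if its nontrivial components lie in $\D$. For a connected graph $c$ with vertex structures, put
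\[
T(c)=\{\lambda : (c,\lambda)\in\D\},
\]
where $\lambda$ runs over the external structures. This set is empty unless $c$ is 1PI.

\begin{definition}
$\D$ is a \emph{theory} if, for every 1PI subgraph $c$ of a member of $\D$:
\begin{itemize}
\item[(D1)] $T(c)$ is finite;
\item[(D2)] $T(c/\gamma)=T(c)$ for every divergent subgraph $\gamma$ of $c$ which omits at least one edge of $c$.
\end{itemize}
\end{definition}

The first condition makes the sum \eqref{CKcoproduct} finite. The second says that contracting a subdivergence does not affect whether a graph is divergent, which is the usual reason for coassociativity. The Connes-Kreimer Hopf algebra $\Hc_\D$ has as basis the isomorphism classes of divergent Feynman graphs, with disjoint union as product and \eqref{CKcoproduct} as coproduct. It is graded by the number of loops and connected. The Lie algebra $\n_\D$ is spanned by the classes in $\D$, with
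\begin{equation}\label{bracket}
[\Gamma_1,\Gamma_2]=\sum_{\Gamma}\bigl(a(\Gamma_1,\Gamma_2;\Gamma)-a(\Gamma_2,\Gamma_1;\Gamma)\bigr)\,\Gamma .
\end{equation}
Here $\Gamma$ is connected, and $a(\Gamma_1,\Gamma_2;\Gamma)$ counts its divergent subgraphs $\gamma\cong\Gamma_1$ with $\Gamma/\gamma\cong\Gamma_2$.

\begin{example}\label{theories}
For a renormalizable Lagrangian, let the structures be its monomials. Let $\D$ consist of the connected Feynman graphs whose field labels match along the edges and agree with the external structure on the legs. For 1PI graphs $c$, the set $T(c)$ then depends only on the labelled legs, so $\D$ is a theory. Two cases will be used below.
\begin{enumerate}
\item \emph{Massless $\phi^3$ theory}, the case of \cite{KS}, has one trivalent structure and one two-valent structure, which is erasable.
\item \emph{Massive $\phi^3$ theory} has one trivalent and two two-valent structures, the mass term and the kinetic term. One may keep both, as in \cite{CK2}, or make the kinetic term erasable.
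\end{enumerate}
Renormalizability is not required. For instance, if each $\V(A)$ is a point and nothing is erasable, all connected Feynman graphs form a theory.
\end{example}

\section{The lattice of a Feynman graph}\label{lattice}

Fix a theory $\D$ and a divergent Feynman graph $\Gamma$. To each connected subgraph $c$ we attach a finite lattice $\Lambda(c)$ of \emph{labels}.
\begin{itemize}
\item If $c$ is a vertex $v$ without edges, $\Lambda(c)$ is the chain $\lambda_v<\top$.
\item Otherwise $\Lambda(c)$ is the antichain $T(c)$ with a greatest element $\top$ adjoined, and with a least element $\bot$ adjoined if $|T(c)|\ge2$.
\end{itemize}
Labels other than $\bot$ and $\top$ are \emph{proper}. We call $c$ \emph{stable} if each side of each bridge of $c$ carries at least two legs of $c$. Both $\Lambda(c)$ and stability depend only on $c$, and not on the ambient graph.

\begin{definition}
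An element $x$ of $L(\Gamma)$ is a set $S_x$ of edges with a label $x(c)\in\Lambda(c)$ for each of its components $c$, trivial or not, such that:
\begin{itemize}
\item[(L1)] each component is stable;
\item[(L2)] $x(c)\neq\top$ if $c$ has exactly two legs;
\item[(L3)] $x(c)\le\lambda_c$ if $c$ is a whole component.
\end{itemize}
We put $x\le y$ if $S_x\subset S_y$ and $x(c)\le y(c)$ for each common component $c$.
\end{definition}

This relation is transitive, because a common component of two nested edge sets is a component of every edge set between them. The least element has no edges and the labels $\lambda_v$. The greatest has all the edges and the labels $\lambda_C$. The elements all of whose labels are proper are exactly the divergent subgraphs.

\begin{lemma}\label{meet}
$L(\Gamma)$ is a lattice. The meet $x\wedge y$ has edge set $S_x\cap S_y$ and labels $x(c)\wedge y(c)$, where $x(c)$ is read as $\top$ if $c$ is not a component of $x$, and likewise for $y$.
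\end{lemma}

\begin{proof}
We first make an observation. Let $d$ be as in Lemma \ref{twolegs}, with its edges in $S_x$. Then $S_x$ contains both of the edges leaving $d$ or neither. Otherwise the one it contains would be a bridge with a single leg on the side $d$, contrary to (L1).

Now let $c$ be a component of $S_x\cap S_y$. Suppose that a bridge $e$ of $c$ has a side $d$ carrying at most one leg of $c$. By Lemma \ref{twolegs}, exactly two edges $e,e'$ leave $d$, and $e'$ is not in $c$. But the observation puts $e'$ in both $S_x$ and $S_y$. This contradiction proves (L1).

Suppose that $c$ has two legs and is not a whole component. The two edges leaving $c$ are not in $S_x\cap S_y$, so by the observation one of $S_x,S_y$ contains neither. Then $c$ is a component of that element, and its label there is not $\top$. If $c$ is a whole component, it is a component of both $x$ and $y$. This proves (L2) and (L3).

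The element so defined is a lower bound of $x$ and $y$. Let $z$ be another, and let $c$ be a common component of $S_z$ and $S_x\cap S_y$. Then $z(c)\le x(c)$ and $z(c)\le y(c)$ with the stated convention. So we have found the meet. A finite poset with meets and a greatest element is a lattice.
\end{proof}

\begin{definition}
We write $x\preceq y$ if $x\le y$ and each component $c$ of $y$ is of one of two kinds:
\begin{itemize}
\item \emph{inert}: $c$ is a component of $x$, and $x(c)=y(c)$;
\item \emph{active}: $c$ is not a component of $x$, the label $y(c)$ is proper, and $x(b)$ is proper for every component $b$ of $x$ inside $c$.
\end{itemize}
In an active $c$, the components of $x$ form a divergent subgraph $x_c$. The \emph{minor} $y/x$ is the disjoint union of the graphs $(c,y(c))/x_c$ over the active $c$. Its isomorphism class is the type $\tau(x,y)$.
\end{definition}

The minor is divergent by (D2). To see that $\preceq$ is transitive, let $x\preceq y\preceq z$ and let $c$ be a component of $z$. If $c$ is inert for $(y,z)$, it is of the same kind for $(x,z)$ as for $(x,y)$. If it is active for $(y,z)$, every component of $y$ inside $c$ has a proper label. Whether such a component is inert or active for $(x,y)$, the components of $x$ inside it have proper labels. So $c$ is active for $(x,z)$.

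Thus $L(\Gamma)$ is a typed lattice. Its admissible elements are the divergent subgraphs $\gamma$, and $\gamma/\zero=\gamma$, $\one/\gamma=\Gamma/\gamma$.

\begin{lemma}\label{interval}
For $x\preceq y$, contraction of $x$ defines an isomorphism of typed lattices $[x,y]\cong L(y/x)$. Corresponding pairs $z\preceq z'$ have the same minor, on the same set of half-edges.
\end{lemma}

\begin{proof}
Elements of $[x,y]$ agree with $x$ on the inert components, and all our conditions are imposed component by component. We may therefore treat each active component $(c,y(c))$ as a graph by itself. So assume that $\Gamma$ is connected, $y=\one$, and $x\neq\one$ is a divergent subgraph.

Let $\Gamma'$ be the result of contracting the components of $x$, before any vertex is erased. The edge sets $S\supset S_x$ correspond to the edge sets of $\Gamma'$. Corresponding components have the same legs. They also have the same bridges, with the same legs on each side, because the components of $x$ have no bridges. Hence (L1) is preserved in both directions.

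Consider the labels available on a component $d$ of $S$. If $d$ is a component of $x$, the condition of lying above $x$ leaves the chain $x(d)<\top$, which is the lattice of labels of the corresponding vertex. Otherwise $\Lambda(d)=\Lambda(d/x_d)$. This is (D2) if $d$ is 1PI, and if $d$ has a bridge both sets $T$ are empty. Conditions (L2) and (L3) are unchanged.

Finally let $w$ be an erasable vertex of $\Gamma'$. An edge set with stable components contains both edges at $w$ or neither. In the second case $w$ is a component, and its label is forced by (L2). Erasing $w$ therefore loses no information, and it changes neither the legs nor the stability of the other components.

We obtain an order isomorphism $[x,\one]\cong L(\Gamma/x)$. It matches proper labels with proper labels, and the erased components always have proper labels. So it respects $\preceq$ and the active components. Contracting $x$ and then the rest of $z$ leaves the same graph as contracting $z$ at once, which gives the statement about minors.
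\end{proof}

By construction, these isomorphisms are natural in $\Gamma$ and compatible with iterated contraction.

\begin{lemma}\label{rigid}
Let $k\in L(\Gamma)$ and $x\preceq y$, and suppose that $z\mapsto z\vee k$ is injective on $[x,y]$. Then $x\vee k\preceq y\vee k$ and $(y\vee k)/(x\vee k)=y/x$. Under Lemma \ref{interval}, the map $[x,y]\to[x\vee k,y\vee k]$ is the identity of $L(y/x)$.
\end{lemma}

\begin{proof}
Put $x'=x\vee k$. The elements $x$ and $x'\wedge y$ of $[x,y]$ have the same image $x'$, so $x=x'\wedge y$.

Let $b$ be a component of $x$ inside an active component of $y$. Since $b$ is not a component of $y$, Lemma \ref{meet} gives $x(b)=x'(b)\wedge\top$. But $x(b)$ is proper, so it is not $\top$. Hence $b$ is a component of $x'$, with the same label.

Let $W$ be the set of vertices of the active components. We have shown that $W$ is a union of components of $x'$, and that $x'$ agrees with $x$ on $W$. Every $z\in[x,y]$ agrees with $x$ outside $W$. Let $z'$ be equal to $z$ on $W$ and to $x'$ outside $W$. This is an element of $L(\Gamma)$ lying above $z$ and $x'$. Its edge set is $S_z\cup S_{x'}$, and each of its labelled components is a labelled component of $z$ or of $x'$. It therefore lies below every other upper bound, so $z'=z\vee x'=z\vee k$.

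The elements $z'$ fill the interval $[x',y']$. The pair $(x',y')$ coincides with $(x,y)$ on $W$ and is inert outside $W$. All the assertions follow.
\end{proof}

\begin{proposition}\label{family}
The $L(\Gamma)$ form a rigid multiplicative family $\LL_\D$, whose incidence bialgebra is $\Hc_\D$.
\end{proposition}

\begin{proof}
Lemma \ref{interval} gives (F1), and $L(\Gamma)$ is a point only for the empty graph. The graph $\Gamma$ is recovered from $\Gamma/\gamma$ by inserting each component of $\gamma$ at a vertex or along an edge, or adding it as a whole component. There are finitely many ways of doing so, which gives (F3). Clearly $L(\Gamma\sqcup\Gamma')=L(\Gamma)\times L(\Gamma')$. Rigidity is Lemma \ref{rigid}. The admissible elements and their types give the coproduct \eqref{CKcoproduct}.
\end{proof}

\section{The category $\FG_\D$ and its Ringel-Hall algebra}\label{category}

By Theorem \ref{general}, the category $\C(\LL_\D)$ already realizes $\Hc_\D$. We refine it so that its automorphism groups are those of the graphs.

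For a typed map $f:L(\Gamma)\to L(\Gamma')$, let $D(f)$ be the union of the sets of half-edges of the minors $y/x$, over all $x\preceq y$ such that $f$ is injective on $[x,y]$.

\begin{definition}
The objects of $\FG_\D$ are the divergent Feynman graphs. A morphism $\Gamma\to\Gamma'$ is a pair $(f,\varphi)$, where $f:L(\Gamma)\to L(\Gamma')$ is a typed map and $\varphi$ maps $D(f)$ to the half-edges of $\Gamma'$. Whenever $x\preceq y$ and $f$ is injective on $[x,y]$, we require $\varphi$ to restrict to an isomorphism $y/x\to f(y)/f(x)$ which induces $f$ on $[x,y]$. Composition is
\[
(g,\psi)\circ(f,\varphi)=\bigl(gf,\ \psi\varphi|_{D(gf)}\bigr).
\]
\end{definition}

If $gf$ is injective on $[x,y]$, then $f$ is injective there and $g$ is injective on $[f(x),f(y)]$. So the composite is defined and is a morphism, and composition is associative. By Lemmas \ref{interval} and \ref{rigid}, a divergent subgraph $\gamma$ gives morphisms
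\[
\gamma\xrightarrow{\ (i_\gamma,\,\mathrm{id})\ }\Gamma\xrightarrow{\ (q_\gamma,\,\mathrm{id})\ }\Gamma/\gamma .
\]
Up to isomorphism, these are by definition the admissible monomorphisms and epimorphisms.

\begin{theorem}\label{main}
For every theory $\D$:
\begin{enumerate}
\item $\FG_\D$ is a finitary proto-exact category, and disjoint union is a direct sum on it.
\item Its isomorphisms are the isomorphisms of Feynman graphs. The subobjects of $\Gamma$ are its divergent subgraphs $\gamma$, with quotients $\Gamma/\gamma$.
\item The Ringel-Hall algebra $\HH_{\FG_\D}$ is the Hopf algebra dual to $\Hc_\D$, and $\Gamma\mapsto\delta_\Gamma$ induces an isomorphism $\U(\n_\D)\cong\HH_{\FG_\D}$.
\item Suppose that $|T(c)|\le1$ for all $c$, and that unions of divergent subgraphs are divergent. Then the morphisms which carry divergent subgraphs to divergent subgraphs form a category with kernels, for which (1)--(3) also hold.
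\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is the zero map then $D(f)$ is empty, so the empty graph is a zero object. If $(f,\varphi)$ is invertible, then $f$ is bijective, so $\varphi$ is an isomorphism $\Gamma\to\Gamma'$ inducing $f$. Conversely, every graph isomorphism defines an invertible morphism. The admissible classes are closed under composition by Lemma \ref{interval}.

We check (U1) and (U2). If $f(\one)\le\gamma$, then $f=i_\gamma f'$, and $f'$ is injective on the same intervals as $f$. So $(f',\varphi)$ is the unique factorization. If $f(\gamma)=\zero$, then $f=f'q_\gamma$, where $f'$ is the restriction of $f$ to $[\gamma,\one]$. Clearly $D(f')\subset D(f)$. If $f$ is injective on $[x,y]$, then so is $q_\gamma$. By Lemma \ref{rigid}, $f'$ is then injective on $[x\vee\gamma,y\vee\gamma]$, which has the same minor. Thus $D(f')=D(f)$, and again $(f',\varphi)$ is the unique factorization.

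The proof of Theorem \ref{general} now applies word for word. Disjoint union is a functor because $D(f\times g)=D(f)\sqcup D(g)$. This proves (1) and (2), and shows that $\FG_\D$ realizes $\Hc_\D$ as a bialgebra.

The bialgebra $\HH_{\FG_\D}$ is cocommutative, graded by the number of loops, and connected. By the Milnor-Moore theorem it is the enveloping algebra of its primitive elements, which are spanned by the $\delta_\Gamma$ with $\Gamma$ connected. For connected $\Gamma_1$ and $\Gamma_2$,
\[
\delta_{\Gamma_1}\times\delta_{\Gamma_2}=\epsilon\,\delta_{\Gamma_1\sqcup\Gamma_2}+\sum_{\Gamma\text{ connected}}a(\Gamma_1,\Gamma_2;\Gamma)\,\delta_\Gamma ,
\]
where $\epsilon$ is $2$ if $\Gamma_1\cong\Gamma_2$ and $1$ otherwise. The commutator is therefore \eqref{bracket}, which proves (3).

Under the hypotheses of (4), a proper label is the least element of its lattice $\Lambda(c)$. The union of two divergent subgraphs is therefore their join in $L(\Gamma)$. The orders $\le$ and $\preceq$ always agree on divergent subgraphs. The proof of Proposition \ref{withkernels} now gives (4).
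\end{proof}

\begin{example}\label{massless}
Part (4) applies to massless $\phi^3$ theory. A subgraph with $V$ vertices and $E$ edges has $\ell=3V-2E$ legs, so
\[
\ell(c\cup c')=\ell(c)+\ell(c')-\ell(c\cap c').
\]
Let $c$ and $c'$ be connected divergent subgraphs which meet, neither containing the other. Each component of $c\cap c'$ has at least three legs. Otherwise Lemma \ref{twolegs}, applied in $c$ and in $c'$, would put its legs on edges common to both. Hence the 1PI graph $c\cup c'$ has at most three legs. It has at least two by the same lemma, so it is divergent. Merging overlapping components one pair at a time shows that all unions of divergent subgraphs are divergent.
\end{example}

\section{Obstructions}\label{obstructions}

We first show that Theorem \ref{main} cannot be strengthened by asking for categories closer to abelian ones. The statements concern all realizations, with no assumption on their morphisms or automorphism groups.

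\begin{proposition}\label{noPuppe}
No Puppe-exact category realizes the Connes-Kreimer coalgebra of massless $\phi^3$ theory.
\end{proposition}

\begin{proof}
Let $b$ and $t$ be the one-loop graphs with two and three legs. Let $\Gamma$ be the graph with two legs formed by two triangles sharing an edge. Then $b$ and $t$ are primitive, and
\[
\Delta(\Gamma)=\Gamma\otimes1+1\otimes\Gamma+2\,t\otimes b .
\]
In a realization, $b$ and $t$ are non-isomorphic objects without proper nonzero subobjects, and $\Gamma$ has two distinct subobjects $t_1,t_2$ isomorphic to $t$. In a Puppe-exact category, a nonzero morphism between objects without proper nonzero subobjects is an isomorphism. So $t_1\to\Gamma\to\Gamma/t_2\cong b$ is zero. By (E1), $t_1\to\Gamma$ factors through a map $t_1\to t_2$. This map is nonzero, hence an isomorphism, and $t_1=t_2$. This is a contradiction.
\end{proof}

In particular, there is no category $\LFG$ with the properties stated in \cite[\S 7]{KS}. The results of that paper on $\LRF$ are not affected. In the category of Example \ref{massless}, the composite $t_1\to\Gamma/t_2$ has zero kernel and zero cokernel, but is not an isomorphism.

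\begin{proposition}
No category with kernels realizes the Connes-Kreimer coalgebra of massive $\phi^3$ theory.
\end{proposition}

\begin{proof}
Let $p$ be obtained by inserting $b$ into an edge of $b$, and let $\Gamma$ be obtained by inserting $p$ into an edge of $b$. Give $\Gamma$ either external structure. It is a ladder with three rungs, the last of them doubled, and its only proper 1PI subgraphs with at most three legs are $b\subset p$. Each has two external structures. In a realization, $\Gamma$ therefore has exactly four proper nonzero subobjects $b_0,b_1,p_0,p_1$, and they are pairwise non-isomorphic.

The proper nonzero subobjects of each $p_i$ have the types $b_0$ and $b_1$, so they are these two subobjects of $\Gamma$. The $b_i$ have none. Thus $p_0$ and $p_1$ have no meet. But $\Sub(\Gamma)$ is a lattice in a category with kernels, by the proof of Theorem \ref{classification}.
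\end{proof}

Next we show that the hypotheses of Theorem \ref{general} cannot be dropped. The definitions of a plain family and of its incidence coalgebra make sense with finite bounded posets in place of lattices.

\begin{proposition}
There is a plain family of finite bounded posets whose incidence coalgebra is not realized by any finitary proto-exact category.
\end{proposition}

\begin{proof}
Let $U_n$ be the poset of rank three with atoms $l,a_1,\dots,a_n$ and coatoms $A,K_1,\dots,K_n$, where $A$ lies above all the atoms and $K_j$ lies above $l$ and $a_j$ only. Let $B_{n,j,r}$ consist of $r$ copies of $U_n$ glued along $[\zero,K_j]$, with a new greatest element.

Give the same type $s$ to all the intervals $[\zero,a_i]$ and $[l,A]$, for all $n$. Give each other nontrivial interval of each $U_n$ a type of its own. In $B_{n,j,r}$, an interval inside a copy of $U_n$ keeps its type, and each other nontrivial interval gets a type of its own. Conditions (F1) and (F2) are clear. When an interval is split into two nontrivial parts, they do not both have type $s$. Their types determine $n$, and they determine $j$ and $r$ if the interval ends at the top of $B_{n,j,r}$. This gives (F3).

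Suppose that $\C$ is a realization, and let $X$ be one of the objects $U_n$ or $B_{n,j,r}$. The types $\tau(z,\one)$ are pairwise distinct, so a subobject of $X$ is determined by the type of its quotient. By (E2), $z\subset w$ if and only if $X/z$ has a quotient of type $\tau(w,\one)$. Hence $\Sub(X)$ is the given typed poset.

Choose $n>|\Hom(s,s)|$, and monomorphisms $m_i:s\rightarrowtail A$ representing the $a_i$. Since $A/l\cong s$, there are $i\ne j$ such that $m_i$ and $m_j$ have the same composite with $A\to A/l$. The map $A\to U_n/K_j$ kills $l$, so it factors through $A/l$. It kills $m_j$, and therefore also $m_i$. By (E1), the inclusion $a_i\to U_n$ factors through $K_j$.

The same then holds in each of the $r$ copies of $U_n$ in $B_{n,j,r}$. The $r$ copies of $a_i$ are distinct subobjects, and they all factor through the common $K_j$. So $|\Hom(s,K_j)|\ge r$ for every $r$, which is impossible.
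\end{proof}

\begin{proposition}
There is a multiplicative plain family of Boolean lattices whose incidence bialgebra has no realization as a bialgebra.
\end{proposition}

\begin{proof}
Consider isomorphism classes of pairs $(I,w)$, where $I$ is a finite colored set and $w:2^I\to\mathbb{Z}$ vanishes on $\emptyset$. Multiply them by taking disjoint unions and adding the functions. Give the interval $[Y,Z]$ of $2^I$ the type $\bigl(Z\setminus Y,\ J\mapsto w(Y\cup J)-w(Y)\bigr)$.

Let $I=\{1,2,3\}$, with three distinct colors. Let $w(Y)$ be $1$ for $Y=\{1,2\}$ and $0$ otherwise, and let $w'(Y)=|Y\cap\{1\}|-w(Y)$. The finitely many types of intervals of $(I,w)$ and $(I,w')$ generate a multiplicative plain family. Let $s_0$ and $s_1$ be the types on $\{1\}$ with values $0$ and $1$.

In a realization with a direct sum, let $X$ have type $(I,w)$. Its subobjects are distinguished by their colors, and we name them by subsets of $I$. The map $\{1\}\to X/\{2,3\}$ is the composite
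\[
\{1\}\longrightarrow\{1,3\}/\{3\}\longrightarrow X/\{2,3\}.
\]
Both $\{1,3\}$ and $X/\{3\}$ are direct sums $s_0\oplus N$. Each of the two arrows is therefore isomorphic to $s_0\to s_0\oplus N\to s_0$, which is the identity because $\oplus$ is a functor. So the composite is an isomorphism. It also factors through $\{1,2\}/\{2\}\cong s_1$. Hence $s_0$ is a retract of $s_1$.

The same argument for $w'$ makes $s_1$ a retract of $s_0$. For every object $M$, the finite sets $\Hom(M,s_0)$ and $\Hom(M,s_1)$ then have the same size. By the Yoneda lemma the split monomorphism $s_0\to s_1$ is an isomorphism, which is a contradiction.
\end{proof}

\section{Further directions}

Theorem \ref{classification} settles which coalgebras are realized by categories with kernels. For general proto-exact categories, and for direct sums outside the Puppe-exact case, we have only the sufficient condition of Theorem \ref{general} and the obstructions above. We do not know whether every bialgebra realized by a finitary proto-exact category is the incidence bialgebra of a rigid family. Nor do we know, once the basis is forgotten, whether every positively graded Lie algebra over $\Q$ with finite-dimensional pieces is a Ringel-Hall Lie algebra.

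It is proposed in \cite{KS} to study stability conditions on Feynman graphs by assigning a phase to each primitive graph. Overlapping divergences constrain this choice. Let $G$ be a $3$-connected trivalent graph without legs, and let $\Gamma$ be obtained by cutting an edge $uv$ into two legs. In massless $\phi^3$ theory, $G-u$ and $G-v$ are divergent subgraphs of $\Gamma$, and both have quotient $b$. They therefore have the same class in the Grothendieck group of $\FG_\D$. Since $G$ is connected, a stability condition must take a single value on all the graphs $G-u$. It would be interesting to know which stability conditions on $\FG_\D$ admit Harder-Narasimhan filtrations.

\end{document}
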